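\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}

\newtheorem*{mainICC}{Theorem~\ref{thrm:ICC}}
\newtheorem*{mainMcDuff}{Theorem~\ref{thrm:mcduff}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clone}{\kappa}
\newcommand{\symmclone}{\varsigma}
\newcommand{\vN}{\mathcal{L}}
\newcommand{\Thomp}{\mathscr{T}}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\trace}{tr}

\numberwithin{equation}{section}

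\begin{document}

\title[McDuff factors from cloning systems]{An elementary proof of the McDuff property for Thompson-like groups from cloning systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bashwinger and Zaremsky proved that a fully compatible, slightly pure, uniform $d$-ary cloning system yields a McDuff factor $\vN(\Thomp_d(G_*))$, provided that the system is diverse or its groups are ICC. We give a short, self-contained proof of this theorem, including its relative form and the accompanying ICC theorems. The hyperfinite tensor factor is given by a formula, and we check directly that it splits off. No central sequence criterion and no theorem on amenable group actions is used. With small changes the proof also removes the hypothesis of full compatibility.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Bashwinger and Zaremsky \cite{BZ}, which produces McDuff factors from a large family of Thompson-like groups. These groups $\Thomp_d(G_*)$ are built from a sequence of groups $(G_n)_{n\in\N}$ and a $d$-ary cloning system, a notion due to Witzel--Zaremsky \cite{WZ} for $d=2$ and to Skipper--Zaremsky \cite{SZ} in general. The theorem extends results of Jolissaint \cite{J98} for Thompson's group $F$ and of Picioroaga \cite{Pic} for $F_d$, and it covers, for instance, the braided Thompson group $bF$.

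There are two statements to prove. Both involve the subgroup $D_d(G_*)$ generated by the elements whose two trees have rightmost leaves of equal depth. The first contains \cite[Theorems~3.1 and~3.6, Lemma~5.9]{BZ}.

\begin{mainICC}
Suppose $(G_n)_{n\in\N}$ carries a fully compatible $d$-ary cloning system, and that either every $G_n$ is ICC or the system is diverse. Then every group $H$ with $D_d(G_*)\le H\le\Thomp_d(G_*)$ is ICC.
\end{mainICC}

The second is the main theorem, \cite[Theorem~5.10]{BZ}.

\begin{mainMcDuff}
Suppose $(G_n)_{n\in\N}$ carries a fully compatible, slightly pure, uniform $d$-ary cloning system, and that either every $G_n$ is ICC or the system is diverse. Then $\vN(D_d(G_*))\subseteq\vN(\Thomp_d(G_*))$ is a pair of type $\II_1$ factors with the relative McDuff property. In particular $\vN(\Thomp_d(G_*))$ is McDuff. Moreover, $\Thomp_d(G_*)$ is inner amenable.
\end{mainMcDuff}

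The proof in \cite{BZ} obtains the ICC property from the simplicity of $[F_d,F_d]$ and Pr\'eaux's work on extensions \cite{Pre}. It then shows that $\vN(D_d(G_*))$ is McDuff, writes $\vN(\Thomp_d(G_*))$ as a crossed product by $\Z$, and applies Jolissaint's theorem on centrally free actions of amenable groups \cite[Proposition~2.6]{J98}. The passage from $D_d(G_*)$ to the whole group is the analytic difficulty, and it takes place inside this last citation.

Our argument is as follows. Along the rightmost branch of the tree there is a sequence of commuting copies of $F_d$, and every element of $\Thomp_d(G_*)$ shifts a tail of this sequence. In the factor of each copy, place the $2$-by-$2$ matrices under a projection of small trace, and regard these projections as independent rare events. Let a matrix act in \emph{the first copy whose event occurs}. This is a unital representation of $M_2(\C)$, and skipping a few copies changes it only if one of their events occurs. Using a sequence of such representations with summable probabilities, we find that each group element, cut by a large projection, commutes \emph{exactly} with all but finitely many of them. The tensor decomposition follows at once. We need only the textbook facts in Section~\ref{sec:vN}. In particular we use none of the results in the previous paragraph, nor the criteria of McDuff \cite{McD} and Bisch \cite{Bis}, nor Effros's theorem \cite{Eff}.

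Several ideas come from, or are close to, earlier work. Our uses of diversity and uniformity adapt the proofs of \cite[Lemmas~3.5 and~5.3]{BZ}. In the diverse case, Bashwinger \cite{Bas} already proved that $\Thomp_d(G_*)$ is ICC without \cite{Pre} or full compatibility, by way of the weak asymptotic homomorphism property. Building a tensor factor from commuting matrix algebras is classical \cite{McD,Con}, and inner amenability of $F$ goes back to \cite{J97}. Kerr and Petrakos \cite{KP} use projections of trace close to $1$ in many commuting copies of an algebra to build central sequences for wreath products, and then apply McDuff's criterion. The closest construction to ours is that of Jiang and Wu \cite{JW}. They patch together copies of $\vN(F)$ near an endpoint, obtaining embeddings that agree with their translates on large projections, and use these to study the central sequence algebra of $\vN(F)$. Their partition of unity records the position of the minimum of finitely many independent random variables. Formula~\eqref{eq:Phi} below is a patching of the same kind. What we add is the first-occurrence rule and the direct passage from it to a tensor decomposition.

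Sections~\ref{sec:vN} and~\ref{sec:cloning} contain background on von Neumann algebras and cloning systems. We prove Theorem~\ref{thrm:ICC} in Section~\ref{sec:ICC} and Theorem~\ref{thrm:mcduff} in Section~\ref{sec:mcduff}. Section~\ref{sec:questions}, which is not needed for these proofs, answers \cite[Question~6.1]{BZ} by removing full compatibility.

\section{Group von Neumann algebras}\label{sec:vN}

As in \cite{BZ}, all groups are countable. We write $\vN(G)$ for the von Neumann algebra generated by the left regular representation of $G$, and $\trace$ for its canonical faithful normal tracial state. Elements of $G$ are viewed as unitaries in $\vN(G)$. An embedding of groups extends to a normal, trace-preserving embedding of their von Neumann algebras. The symbol $\otimes$ denotes the von Neumann tensor product.

\subsection{Type $\II_1$ factors and ICC}

A group is \emph{ICC} if $\{1\}$ is its only finite conjugacy class. If $G$ is non-trivial and ICC then $\vN(G)$ is a type $\II_1$ factor \cite{MvN}. The \emph{hyperfinite $\II_1$ factor} $R$ is the tracial tensor product of countably infinitely many copies of $M_2(\C)$. Separating the odd and even copies gives $R\cong R\otimes R$. We use the following basic facts, for which see, e.g., \cite{KR}.

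\begin{cit}\label{cit:basic}
Let $M$ be a von Neumann algebra with a faithful normal tracial state.
\begin{itemize}
\item[(a)] If $B\subseteq M$ is a unital copy of $M_k(\C)$, then multiplication $B\otimes(B'\cap M)\to M$ is an isomorphism. If $M$ is a type $\II_1$ factor, then such a $B$ exists for every $k$, and $B'\cap M$ is again a type $\II_1$ factor.
\item[(b)] An infinite sequence of pairwise commuting unital copies of $M_2(\C)$ in $M$ generates a copy of $R$.
\item[(c)] If $P\subseteq M$ is a subfactor and $Q\subseteq P'\cap M$ is a von Neumann subalgebra, then $\trace(yx)=\trace(y)\trace(x)$ for $y\in Q$ and $x\in P$. Hence multiplication identifies $Q\otimes P$ with the von Neumann algebra generated by $Q$ and $P$.
\end{itemize}
\end{cit}

Parts (b) and (c) are consequences of the uniqueness of the trace on a finite factor.

\subsection{McDuff factors}

\begin{definition}[(Relative) McDuff]
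A type $\II_1$ factor $M$ is \emph{McDuff} when it is isomorphic to $M\otimes R$. An inclusion $N\subseteq M$ of such factors has the \emph{relative McDuff property} when some isomorphism $M\to M\otimes R$ carries $N$ onto $N\otimes R$.
\end{definition}

\begin{definition}[Inner amenable]
A group is \emph{inner amenable} when it has a conjugation-invariant mean that vanishes on finite sets.
\end{definition}

\section{Cloning systems}\label{sec:cloning}

We recall the construction from \cite{WZ,SZ}. Fix $d\ge2$. For $\sigma\in S_n$, let $(\sigma)\symmclone_k\in S_{n+d-1}$ be the permutation obtained by replacing the strand from $k$ to $\sigma(k)$ with $d$ parallel strands.

\begin{definition}[$d$-ary cloning system]
A \emph{$d$-ary cloning system} on $(G_n)_{n\in\N}$ consists of homomorphisms $\rho_n\colon G_n\to S_n$ and injective functions $\clone_k^n\colon G_n\to G_{n+d-1}$, for $1\le k\le n$, subject to the axioms below. We write the maps $\clone_k^n$ on the right, and drop the index $n$ from both kinds of maps. For $g,h\in G_n$ and $1\le k,\ell\le n$:
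\begin{itemize}
\item[\textbf{(C1)}] $(gh)\clone_k=(g)\clone_{\rho(h)k}\,(h)\clone_k$;
\item[\textbf{(C2)}] $(g)\clone_\ell\clone_k=(g)\clone_k\clone_{\ell+d-1}$ if $k<\ell$;
\item[\textbf{(C3)}] $\rho((g)\clone_k)$ and $(\rho(g))\symmclone_k$ agree outside $\{k,\dots,k+d-1\}$.
\end{itemize}
\end{definition}

A \emph{tree} is a finite rooted $d$-ary tree. Its vertices are words in the alphabet $\{0,\dots,r\}$, where $r=d-1$, and its leaves are numbered from left to right. The last leaf of $T$ is the word $r^{\delta(T)}$ for some $\delta(T)\ge0$. Let $T_k$ be the result of attaching a $d$-ary caret to the $k$th leaf of $T$.

Consider triples $(U,g,T)$ where $U$ and $T$ have $n$ leaves and $g\in G_n$. The move
\[
(U,g,T)\longmapsto(U_{\rho(g)k},(g)\clone_k,T_k),
\]
or any finite sequence of such moves, is an \emph{expansion}. The elements of $\Thomp_d(G_*)$ are the classes $[U,g,T]$ for the equivalence relation generated by expansion. Any two elements have representatives to which the rule
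\[
[U,g,T][T,h,S]=[U,gh,S]
\]
applies, and this makes $\Thomp_d(G_*)$ a group with identity $[T,1,T]$ \cite{SZ}. Let $D_d(G_*)$ be the subgroup generated by all $[U,g,T]$ with $\delta(U)=\delta(T)$.

\begin{observation}\label{obs:identity}
If $[U,g,T]=1$ then $U=T$ and $g=1$. In particular, for a tree $T$ with $n$ leaves, $g\mapsto[T,g,T]$ embeds $G_n$ in $D_d(G_*)$.
\end{observation}

\begin{proof}
By (C1) and injectivity, $(g)\clone_k=1$ if and only if $g=1$. So the set of triples of the form $(T,1,T)$ is closed under expansion and its reverse.
\end{proof}

\subsection{Fully compatible systems and the Cantor set}

\begin{definition}[Fully compatible]
A system is \emph{fully compatible} if the two permutations in (C3) are always equal.
\end{definition}

Let $X=\{0,\dots,r\}^\N$, and call $wX$ the \emph{cone} at the word $w$. If $T$ has leaves $t_1,\dots,t_n$ and $U$ has leaves $u_1,\dots,u_n$, then $(U,g,T)$ defines a homeomorphism of $X$ by
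\[
t_i\xi\longmapsto u_{\rho(g)i}\,\xi\qquad(\xi\in X).
\]
Full compatibility says that expansion does not change this map, so $\Thomp_d(G_*)$ acts on $X$. If an element acts trivially, then each of its representatives $(U,g,T)$ has $U=T$.

The elements $[U,1,T]$ form the Higman--Thompson group $F_d$, which is infinite and acts faithfully. For $f\in F_d$ and a word $w$, let $f_w$ send $w\xi$ to $wf(\xi)$ and fix all points outside $wX$. To represent $f_w$ in $F_d$, take any tree having $w$ as a leaf and attach the two trees of $f$ at $w$. In particular $f_w\in D_d(G_*)$ whenever $w$ ends in $0$. The map $f\mapsto f_w$ is an embedding, and $(f_v)_w=f_{wv}$.

\section{Cloning systems and ICC}\label{sec:ICC}

\begin{definition}[Diverse]
A system is \emph{diverse} if $\bigcap_{\ell=1}^n(G_n)\clone_\ell=\{1\}$ for all large enough $n$.
\end{definition}

\begin{theorem}\label{thrm:ICC}
Suppose $(G_n)_{n\in\N}$ carries a fully compatible $d$-ary cloning system, and that either every $G_n$ is ICC or the system is diverse. Then every group $H$ with $D_d(G_*)\le H\le\Thomp_d(G_*)$ is ICC.
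\end{theorem}

\begin{proof}
Let $C$ be a finite conjugacy class of $H$, and let $\gamma\in C$. We begin with the usual argument about supports. If $\gamma$ moves a point of $X$, then $\gamma(wX)\cap wX=\emptyset$ for some word $w$ ending in $0$. For $1\ne f\in F_d$, the points moved by $f_w$ form a non-empty subset of $wX$. This set cannot be $\gamma$-invariant, so $f_w$ does not commute with $\gamma$. Thus the elements $f_w\gamma f_w^{-1}\in C$, for $f\in F_d$, are all distinct, which is impossible. Hence every element of $C$ acts trivially. Expanding to a common tree, we can write every element of $C$ in the form $[T,g,T]$ for a single tree $T$, and the same then holds for every larger tree.

Write $\gamma=[T,g,T]$ with $g\in G_n$. By Observation~\ref{obs:identity}, $g$ has finitely many conjugates in $G_n$. If $G_n$ is ICC, this gives $\gamma=1$.

Suppose instead that the system is diverse. Enlarge $T$, adding the final caret at the last leaf, so that the diversity condition holds for $n$ and $g=(h)\clone_m$ with $h\in G_m$ and $m=n-d+1\ge2$. We show that $(g)\clone_1\in(G_n)\clone_\ell$ for all $1\le\ell\le n$. For $\ell=n$, axiom (C2) gives
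\[
(g)\clone_1=(h)\clone_m\clone_1=(h)\clone_1\clone_n.
\]
For $\ell<n$, the element $[T_\ell,1,T_1]\in D_d(G_*)$ conjugates $\gamma=[T_1,(g)\clone_1,T_1]$ to $[T_\ell,(g)\clone_1,T_\ell]$. This conjugate lies in $C$, so it equals $[T,g',T]=[T_\ell,(g')\clone_\ell,T_\ell]$ for some $g'\in G_n$. By Observation~\ref{obs:identity}, $(g)\clone_1=(g')\clone_\ell$. Diversity now gives $(g)\clone_1=1$, so $\gamma=1$.
\end{proof}

Taking every $G_n$ to be trivial, we see in particular that $F_d$ is ICC.

\section{McDuff factors and inner amenability}\label{sec:mcduff}

\begin{definition}[Uniform]
A system is \emph{uniform} if, for all $g\in G_n$ and $1\le k\le n$, the element $(g)\clone_k\clone_\ell$ is the same for all $\ell\in\{k,\dots,k+d-1\}$.
\end{definition}

\begin{definition}[Slightly pure]
A system is \emph{slightly pure} if $\rho(g)$ fixes $n$ for all $n$ and all $g\in G_n$.
\end{definition}

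In a slightly pure system, an expansion of $(U,g,T)$ adds a caret to the last leaf of $U$ exactly when it adds one to the last leaf of $T$. Hence
\[
\theta([U,g,T])=\delta(U)-\delta(T)
\]
defines a homomorphism $\Thomp_d(G_*)\to\Z$. Its kernel is $D_d(G_*)$, so our notation agrees with that of \cite{BZ}. For $i\ge0$ define an embedding
\[
\iota_i\colon F_d\to D_d(G_*),\qquad \iota_i(f)=f_{r^i0}.
\]
The cones $r^i0X$ are disjoint, so the images of the $\iota_i$ commute pairwise. Uniformity implies that conjugation eventually shifts them.

\begin{lemma}\label{lem:shift}
Suppose the system is fully compatible, slightly pure and uniform, and let $\gamma=[U,g,T]$. Then $\gamma\iota_i(f)\gamma^{-1}=\iota_{i+\theta(\gamma)}(f)$ for all $f\in F_d$ and all $i\ge\delta(T)$.
\end{lemma}

\begin{proof}
Say $g\in G_n$, and put $n_j=n+j(d-1)$. Starting from $g_0=g$, we construct $g_j\in G_{n_j}$ with
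\begin{equation}\label{eq:gj}
(g_j)\clone_\ell=g_{j+1}\qquad\text{for all } n\le\ell\le n_j.
\end{equation}
For $j=0$ there is only one index $\ell$, and \eqref{eq:gj} defines $g_1$. If \eqref{eq:gj} holds for $j$, then by uniformity $k\mapsto(g_{j+1})\clone_k$ is constant on each block $\{\ell,\dots,\ell+d-1\}$ with $n\le\ell\le n_j$. Consecutive blocks overlap, so this function is constant on $\{n,\dots,n_{j+1}\}$, and we let $g_{j+2}$ be its value.

Since $\rho(g)$ fixes $n$, full compatibility shows inductively that $\rho(g_j)$ fixes each of $n,\dots,n_j$. Write $T*S$ for $T$ with a tree $S$ attached at its last leaf. Adding one caret at a time, we get $\gamma=[U*S,g_j,T*S]$ for \emph{every} tree $S$ with $j$ carets.

Put $a=\delta(T)$ and $b=\delta(U)$. If $f=[S,1,S']$, where $S$ and $S'$ have $j$ carets, then $f_{r^a}=[T*S,1,T*S']$ and $f_{r^b}=[U*S,1,U*S']$. Therefore
\[
\gamma f_{r^a}=[U*S,g_j,T*S']=f_{r^b}\gamma.
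\]
Replacing $f$ by $\iota_{i-a}(f)$ gives the lemma.
\end{proof}

The next proposition contains all of the analysis, and makes no reference to cloning systems.

\begin{proposition}\label{prop:split}
Let $A$ be a non-trivial ICC group, and let $\iota_i\colon A\to\Gamma$, for $i\ge0$, be group embeddings with pairwise commuting images. Suppose that for each $\gamma\in\Gamma$ there are integers $k$ and $i_0$ such that
\begin{equation}\label{eq:shift}
\gamma\iota_i(a)\gamma^{-1}=\iota_{i+k}(a)\qquad\text{for all } a\in A \text{ and } i\ge i_0.
\end{equation}
Then there is a unital copy of $R$ in $\vN(\Gamma)$ such that, for every subgroup $H\le\Gamma$ containing all the $\iota_i(A)$, the algebra $\vN(H)$ is generated by $R$ and $R'\cap\vN(H)$.
\end{proposition}

\begin{proof}
Extend each $\iota_i$ to the type $\II_1$ factor $\vN(A)$. The images still commute, and \eqref{eq:shift} holds for all $a\in\vN(A)$.

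\medskip\noindent\emph{Construction of $R$.}
Using Citation~\ref{cit:basic}(a) repeatedly, choose pairwise commuting unital copies of $M_{2^{n+1}}(\C)$ in $\vN(A)$, for $n\ge1$. Let $\phi_n\colon M_2(\C)\to\vN(A)$ be the inclusion of the upper left corner of the $n$th copy. Put
\[
\phi_{n,i}=\iota_i\circ\phi_n,\qquad p_{n,i}=\phi_{n,i}(1),\qquad q_n^{m,i}=\prod_{m\le j<i}(1-p_{n,j})\quad(m\le i).
\]
The images of the $\phi_{n,i}$ commute for distinct pairs $(n,i)$. Hence the $p_{n,i}$ and $q_n^{m,i}$ are projections that commute with all of these images. We have $\trace(p_{n,i})=2^{-n}$, so Citation~\ref{cit:basic}(c), applied to the subfactors $\iota_j(\vN(A))$, gives $\trace(q_n^{m,i})=(1-2^{-n})^{i-m}$.

For $x\in M_2(\C)$ define
\begin{equation}\label{eq:Phi}
\Phi_n^m(x)=\sum_{i\ge m}q_n^{m,i}\,\phi_{n,i}(x).
\end{equation}
The $i$th summand is a $*$-homomorphism sending $1$ to $q_n^{m,i}-q_n^{m,i+1}$. These projections are pairwise orthogonal with sum $1$, since $q_n^{m,i}$ decreases from $1$ to $0$ as $i\to\infty$. So the series converges strongly and $\Phi_n^m$ is a unital $*$-homomorphism. For $m'\ge m$ we have
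\begin{equation}\label{eq:agree}
q_n^{m,m'}\,\Phi_n^m(x)=\sum_{i\ge m'}q_n^{m,i}\,\phi_{n,i}(x)=q_n^{m,m'}\,\Phi_n^{m'}(x).
\end{equation}
The algebras $B_n=\Phi_n^n(M_2(\C))$, for $n\ge1$, commute pairwise. By Citation~\ref{cit:basic}(b) they generate a copy of $R$, and it lies in $\vN(H)$ for every $H$ as in the statement.

\medskip\noindent\emph{Generation.}
Let $M\subseteq\vN(H)$ be the von Neumann algebra generated by $R$ and $R'\cap\vN(H)$. We must show that each $\gamma\in H$ lies in $M$. Replacing $\gamma$ by its inverse if necessary, assume that $k\ge0$ in \eqref{eq:shift}. For $N\ge\max(i_0,1)$, consider the projection
\[
e_N=\prod_{n>N}q_n^{n,n+k}\in\vN(H).
\]
It commutes with every $B_n$. Also $\trace(1-e_N)\le\sum_{n>N}k2^{-n}=k2^{-N}$, so $e_N$ increases to $1$. For $n>N$, equation \eqref{eq:shift} gives $\gamma\Phi_n^n(x)\gamma^{-1}=\Phi_n^{n+k}(x)$, and then \eqref{eq:agree} gives
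\[
e_N\gamma\,\Phi_n^n(x)=e_N\Phi_n^{n+k}(x)\,\gamma=e_N\Phi_n^n(x)\,\gamma=\Phi_n^n(x)\,e_N\gamma.
\]
Thus $e_N\gamma$ lies in $Q_N=\bigl(\bigcup_{n>N}B_n\bigr)'\cap\vN(H)$. Now $Q_N$ contains the matrix algebra $B\cong M_{2^N}(\C)$ generated by $B_1,\dots,B_N$, and $B'\cap Q_N=R'\cap\vN(H)$. Hence $Q_N\subseteq M$ by Citation~\ref{cit:basic}(a). So $e_N\gamma\in M$, and letting $N\to\infty$ gives $\gamma\in M$.
\end{proof}

\begin{theorem}\label{thrm:mcduff}
Suppose $(G_n)_{n\in\N}$ carries a fully compatible, slightly pure, uniform $d$-ary cloning system, and that either every $G_n$ is ICC or the system is diverse. Then $\vN(D_d(G_*))\subseteq\vN(\Thomp_d(G_*))$ is a pair of type $\II_1$ factors with the relative McDuff property. In particular $\vN(\Thomp_d(G_*))$ is McDuff. Moreover, $\Thomp_d(G_*)$ is inner amenable.
\end{theorem}

\begin{proof}
Both algebras are type $\II_1$ factors by Theorem~\ref{thrm:ICC}. By Lemma~\ref{lem:shift}, Proposition~\ref{prop:split} applies with $A=F_d$ and $\Gamma=\Thomp_d(G_*)$. Use it for $H=D_d(G_*)$ and for $H=\Gamma$, and let $Q\subseteq P$ be the two relative commutants of $R$. By Citation~\ref{cit:basic}(c), multiplication identifies our pair of factors with $Q\otimes R\subseteq P\otimes R$. Applying an isomorphism $R\to R\otimes R$ to the second tensor factor gives the relative McDuff property.

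For inner amenability, fix $1\ne f\in F_d$ and a translation-invariant mean $\nu$ on $\N$. Define a mean on $\Gamma$ by $\mu(E)=\nu(\{i\in\N\mid\iota_i(f)\in E\})$. The $\iota_i(f)$ are distinct, so $\mu$ vanishes on finite sets. By Lemma~\ref{lem:shift}, conjugating $E$ translates this set of indices, up to a finite set. So $\mu$ is conjugation-invariant.
\end{proof}

\subsection{Examples}

\begin{example}
The hypotheses of Theorem~\ref{thrm:mcduff} hold trivially for $F_d$, and are checked for $\widehat V_d$ and $bF_d$ in \cite[Subsection~5.1]{BZ}. The subfactor $R$ constructed above lies in $\vN(F_d)$ and does not depend on the cloning system. So a single copy of $R$ in $\vN(F_d)$ is a tensor factor of $\vN(F_d)$, of $\vN(\widehat V_d)$ and of $\vN(bF_d)$.
\end{example}

\section{Questions}\label{sec:questions}

Bashwinger and Zaremsky ask whether their theorems need full compatibility \cite[Question~6.1]{BZ}. For the ICC property of $\Thomp_d(G_*)$ in the diverse case, Bashwinger showed that it is not needed \cite{Bas}. Our proofs adapt to all cases.

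\begin{proposition}
Theorems~\ref{thrm:ICC} and~\ref{thrm:mcduff} hold without full compatibility.
\end{proposition}

\begin{proof}
Write $I_k=\{k,\dots,k+d-1\}$. The two permutations in (C3) agree outside $I_k$, so they both carry $I_k$ onto $I_{\rho(g)k}$. This suffices at the two places where we used full compatibility.

First, the proof of Theorem~\ref{thrm:ICC} needs only an action on $X$ by homeomorphisms, extending that of $F_d$, in which $[U,g,T]$ carries $t_iX$ onto $u_{\rho(g)i}X$. Say that the triple $(U,g,T)$ \emph{matches} these two cones. By (C3), a single expansion replaces one matched pair of cones by a matching of their $d$ children, and keeps the other pairs. By Observation~\ref{obs:identity}, a representative of $\gamma$ is determined by its right tree, so any two representatives have a common expansion. Hence, as the representative varies, the cones matched with the cone containing $\xi\in X$ shrink to a single point, which we call $\gamma(\xi)$. This map is continuous, sends each cone into its match, and is the usual map if $\gamma\in F_d$. If $\gamma=[U,g,T]$ and $\gamma'=[T,h,S]$, then $\gamma(\gamma'(\xi))$ and $(\gamma\gamma')(\xi)$ lie in the cone at the same leaf of $U$. The leaves of $U$ can be made arbitrarily deep, so the two points coincide, and we have the required action.

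Second, the proof of Lemma~\ref{lem:shift} needs $\sigma_j=\rho(g_j)$ to fix each of $n,\dots,n_j$. By \eqref{eq:gj}, $\sigma_{j+1}$ carries $I_\ell$ onto $I_{\sigma_j(\ell)}$ for all $n\le\ell\le n_j$. Since $I_\ell$ and $I_{\ell+1}$ share exactly $d-1$ points, we get $|\sigma_j(\ell+1)-\sigma_j(\ell)|=1$ for $n\le\ell<n_j$. The permutation $\sigma_j\in S_{n_j}$ fixes $n_j$ by slight purity, so it fixes $n_j-1,\dots,n$ in turn.
\end{proof}

Uniformity, on the other hand, is essential to our proof of Lemma~\ref{lem:shift}.

\begin{question}[Non-uniform systems?]
Which slightly pure, diverse $d$-ary cloning systems that are not uniform yield McDuff factors?
\end{question}

\end{document}
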